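\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,shuffle}
\usepackage[margin=20truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sh}{\mathbin{\shuffle}}
\DeclareMathOperator{\SLs}{S}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\title[Shifted log-sine integrals: a short proof]{A short proof that odd shifted log-sine integrals are multiple zeta values}
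\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann proved that Umezawa's shifted log-sine integrals with odd entries
are rational linear combinations of multiple zeta values.  We give a shorter
motivic proof, which needs neither Goncharov's coaction formula nor the
structure theory of multiple zeta values at sixth roots of unity.  It rests
on a one-line recursion for the action of those elements of the motivic Lie
algebra which change sign under conjugation.  The same argument allows
arbitrary powers of the log-sine function in the integrand.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r\geq2$, the number
\begin{align*}
 \zeta(k_1,\dots,k_r)
 \coloneqq\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\end{align*}
is a \emph{multiple zeta value} of \emph{weight} $k_1+\cdots+k_r$.  Write
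$\cZ_k$ for the $\QQ$-span of these numbers in weight $k$, with $\cZ_0=\QQ$,
and $\cZ=\sum_k\cZ_k$ for the algebra they form.  By a theorem of Brown
\cite{Brown}, the motivic version of $\cZ$ is isomorphic to
$\QQ[f_2]\otimes\QQ\langle f_3,f_5,f_7,\dots\rangle_{\sh}$, where $\sh$ is
the shuffle product.  The same is expected for $\cZ$ itself.

A candidate for such an isomorphism comes from the work of Umezawa
\cite{Umezawa-MZV,Umezawa-evaluation}.  With
$A(\theta)=\log|2\sin(\theta/2)|$, his \emph{shifted log-sine integrals} are
\begin{align*}
 \SLs(k_1,\dots,k_r)
 \coloneqq
 \int_{0<\theta_1<\cdots<\theta_r<\pi/3}\,
 \prod_{j=1}^r\Bigl(\theta_j-\frac{\pi}{3}\Bigr)^{k_j-2}A(\theta_j)\,d\theta_j
 \qquad(k_1,\dots,k_r\geq2),
\end{align*}
where the empty integral is $1$.  He conjectured that those with odd entries,
multiplied by powers of $\pi^2$, form a basis of $\cZ$.  That they belong to
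$\cZ$ at all is the main result of a recent paper of Bachmann, and the
purpose of this note is to give a simpler proof of it.

\begin{mainthm}[Bachmann \cite{Bachmann}]\leavevmode
\begin{enumerate}
\item[\rm (i)] If $k_1,\dots,k_r\geq3$ are odd, then
$\SLs(k_1,\dots,k_r)\in\cZ_{k_1+\cdots+k_r}$.
\item[\rm (ii)] There is a homomorphism of $\QQ$-algebras
\begin{align*}
 \QQ[f_2]\otimes\QQ\langle f_3,f_5,f_7,\dots\rangle_{\sh}
 &\longrightarrow\cZ,\\
 f_2^m\otimes f_{k_1}\cdots f_{k_r}
 &\longmapsto\pi^{2m}\SLs(k_1,\dots,k_r).
\end{align*}
\end{enumerate}
\end{mainthm}

Bachmann's proof, which is the only one we know of, writes
$\SLs(k_1,\dots,k_r)$ as an iterated integral from $1$ to $\xi=e^{\pi i/3}$
and transforms it into motivic multiple zeta values of level six.  From the
Galois descent of Glanois \cite{Glanois} and a level-six alphabet adapted to
conjugation, he derives a criterion in terms of the motivic coaction.  Most
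of the work goes into checking this criterion, by an induction which combines
Goncharov's coaction formula, a chain of right coideal subalgebras and
regularized path composition.

Other descent results are known in related settings.  Murakami
\cite{Murakami} used Glanois's criterion for multiple $t$-values, and
Charlton, Hoffman and Sato \cite{CHS} made his result explicit.  Following
\cite{Bachmann}, Cao and Furusho \cite{Cao-Furusho} showed that iterated
integrals of differences of cotangent forms are mixed Tate periods over real
cyclotomic fields.  The form $d\theta$, which is needed here, is not among
their forms.

We keep Bachmann's words and his symmetry $z\mapsto1/z$, but we do not
compute the coaction.  It is enough to show that the words are annihilated by
every element $\delta$ of the motivic Lie algebra of $\ZZ[\xi]$ which changes
sign under conjugation (Lemma~\ref{lem:descent}).  Such a $\delta$ acts by
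zero on all motives over $\ZZ$, so the level-one terms of the coaction, which
have to be controlled in \cite{Bachmann}, never appear.  The new step is to
apply the symmetry $z\mapsto1/z$ to the action of $\delta$, and not only to a
single integral.  This gives the rule $\delta(aw)=a\,\delta(w)$ for a letter
$a$ whenever $aw$ is invariant under the symmetry (Lemma~\ref{lem:action}),
and the theorem can be read off from it.  Like Bachmann, we rely on the
theory of Deligne and Goncharov \cite{DG} and on Brown's theorem, and we do
not obtain explicit evaluations.

Section~\ref{sec:words} sets up the words, and Section~\ref{sec:proof}
contains the proof.  At no extra cost, each factor $A(\theta_j)$ may be
replaced by any power of itself (Proposition~\ref{prop:membership}).  In
Section~\ref{sec:cotangent}, which is not needed for the main theorem, we
record the corresponding extension for iterated cotangent integrals.

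\section{Words for shifted log-sine integrals}\label{sec:words}

The construction in this section is that of \cite[Section~2]{Bachmann}, with
powers of $A$ allowed.  On $X=\mathbb P^1\setminus\{0,1,\infty\}$, consider
the forms
\begin{align*}
 x=\frac{dz}{z},
 \qquad
 y=\frac{dz}{z-1}-\frac12\frac{dz}{z},
\end{align*}
and let $\fH=\QQ\langle x,y\rangle$.  Juxtaposition in $\fH$ means
concatenation.  Pulling back by $z\mapsto1/z$ sends $x$ to $-x$ and fixes
$y$.  We write $\tau$ for the resulting involution of $\fH$, and we call $w$
\emph{even} if $\tau w=w$ and \emph{odd} if $\tau w=-w$.  So the parity of a
word is the parity of its number of letters $x$.

On the arc $\gamma$ given by $z=e^{i\theta}$ with $0<\theta\leq\pi/3$, we have
\begin{align}\label{eq:pullback}
 x=i\,d\theta,
 \qquad
 y=\tfrac12\cot(\theta/2)\,d\theta=dA(\theta).
\end{align}
Let $I_\theta(w)$ be the iterated integral of $w\in\fH$ along $\gamma$ from
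$e^{i\theta}$ to $\xi$, where the first letter belongs to the smallest
variable.  The map $I_\theta$ is a homomorphism for the shuffle product.
Since $A(\pi/3)=0$, we have
\begin{align}\label{eq:I-rules}
 I_\theta(x)=-i\Bigl(\theta-\frac\pi3\Bigr),
 \qquad
 I_\theta(y)=-A(\theta),
 \qquad
 I_\theta(xw)=i\int_\theta^{\pi/3}I_t(w)\,dt.
\end{align}
As $\theta\to0$, every $I_\theta(w)$ grows at most like a power of
$|\log\theta|$.  Hence $I(w)=\lim_{\theta\to0}I_\theta(w)$ exists for all
$w\in\QQ+x\fH$.  By \eqref{eq:pullback}, it is real if $w$ is even.

Fix odd integers $p_1,\dots,p_r\geq1$ and integers $q_1,\dots,q_r\geq0$, and
put
\begin{align*}
 J(\mathbf p;\mathbf q)
 =\int_{0<\theta_1<\cdots<\theta_r<\pi/3}\,
 \prod_{j=1}^r\Bigl(\theta_j-\frac{\pi}{3}\Bigr)^{p_j}A(\theta_j)^{q_j}\,d\theta_j.
\end{align*}
For $p_j=k_j-2$ and $q_j=1$, this is $\SLs(k_1,\dots,k_r)$.  Define
\begin{align}\label{eq:words}
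 w_{r+1}=1,
 \qquad
 w_j=x\bigl(x^{\sh p_j}\sh y^{\sh q_j}\sh w_{j+1}\bigr)
 \qquad(1\leq j\leq r).
\end{align}

\begin{lem}\label{lem:words}
Every $w_j$ is even, $w_1$ is homogeneous of length $\sum_j(p_j+q_j+1)$, and
$I(w_1)=\pm J(\mathbf p;\mathbf q)$.
\end{lem}

\begin{proof}
Passing from $w_{j+1}$ to $w_j$ adds $q_j$ letters $y$ and the even number
$p_j+1$ of letters $x$.  By \eqref{eq:I-rules},
\begin{align*}
 I_\theta(w_j)
 =i(-i)^{p_j}(-1)^{q_j}
 \int_\theta^{\pi/3}\Bigl(t-\frac\pi3\Bigr)^{p_j}A(t)^{q_j}\,I_t(w_{j+1})\,dt,
\end{align*}
and the constant in front is $\pm1$.  Now iterate and let $\theta\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We quote three general results on mixed Tate motives.

\medskip
\noindent\textbf{(A) The motivic Lie algebra}
\cite[1.6, 2.1--2.3, 2.16]{DG}.
Let $R$ be $\ZZ$ or $\ZZ[\xi]$, and let $\MT(R)$ be the category of mixed
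Tate motives over $R$.  Its canonical fibre functor is
$\omega(M)=\bigoplus_n\operatorname{Hom}(\QQ(-n),\gr^W_{2n}M)$, and we say
that the $n$th summand has weight $n$.  This functor is a tensor equivalence
between $\MT(R)$ and the finite-dimensional graded representations of a free,
positively graded Lie algebra $\fu_R$ over $\QQ$.  Elements of degree $n$
lower the weight by $n$, and the degree $n$ part of $\fu_R^{\mathrm{ab}}$ is
dual to the finite-dimensional space
\begin{align*}
 E_n(R)=\operatorname{Ext}^1_{\MT(R)}(\QQ(0),\QQ(n))=K_{2n-1}(R)\otimes\QQ.
\end{align*}
We have $E_1(R)=R^\times\otimes\QQ=0$, so $\fu_R$ starts in degree at least
$2$.  Base change identifies $E_n(\ZZ)$ with the part of $E_n(\ZZ[\xi])$ fixed
by the conjugation $\xi\mapsto\bar\xi$.  We write $\overline M$ for the
conjugate of $M\in\MT(\ZZ[\xi])$.  By its definition, $\omega$ is unchanged by
base change and by conjugation.

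\medskip
\noindent\textbf{(B) Motivic paths}
\cite[Section~4 and 5.4]{DG}, see also \cite{Deligne}.
For $b\in\{1,\xi,\bar\xi\}$, let $P_b$ be the affine ring of the motivic
torsor of paths on $X$ from $1$ to $b$.  Here $1$ is a tangential base point
with tangent vector $\pm1$, and the two signs give canonically isomorphic
motives.  Then $P_1$ is an ind-object of $\MT(\ZZ)$.  Since $\xi$ and $1-\xi$
are units, $P_\xi$ and $P_{\bar\xi}=\overline{P_\xi}$ are ind-objects of
$\MT(\ZZ[\xi])$.  In each case $\gr^WP_b=\bigoplus_nH^1(X)^{\otimes n}$,
compatibly with conjugation, with the change of tangent vector and with
automorphisms of $X$.  Thus $\omega(P_b)=\fH$, graded by length.
Multiplication, composition of paths and the map $z\mapsto1/z$ give morphisms
\begin{align}\label{eq:morphisms}
 P_\xi\otimes P_\xi\longrightarrow P_\xi,
 \qquad
 P_\xi\longrightarrow P_1\otimes P_\xi,
 \qquad
 \overline{P_\xi}\longrightarrow P_\xi.
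\end{align}
Under $\omega$, they become the shuffle product, the deconcatenation
$\Delta(w)=\sum_{uv=w}u\otimes v$, and $\tau$.  The arc $\gamma$, preceded by a
quarter turn in the tangent plane at $1$, defines a rational linear form on
the Betti realization of $P_\xi$.  Its period pairing with $w\in\QQ+x\fH$ is
$I(w)$.

\medskip
\noindent\textbf{(C) Brown's theorem}
\cite[Theorem~1.1]{Brown}, together with \cite[Section~2]{Brown-SV}.
Let $N\in\MT(\ZZ)$ have only nonnegative weights, and let $w\in\omega(N)$ have
weight $k$.  Then the period pairing of $w$ with any rational linear form on
the Betti realization of $N$ lies in $\cZ_k+2\pi i\,\cZ_{k-1}$, where
$\cZ_{-1}=0$.

\medskip
Write $\fu=\fu_{\ZZ[\xi]}$.  Base change induces a homomorphism
$\rho\colon\fu\to\fu_\ZZ$.  Conjugation induces a graded involution $c$ of the
Lie algebra $\fu$, such that $c(\delta)$ acts on $\omega(M)$ as $\delta$ acts
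on $\omega(\overline M)$.  Let $\fu=\fu^+\oplus\fu^-$ be the decomposition
into the eigenspaces of $c$.  A motive coming from $\ZZ$ is its own conjugate,
so $\rho\circ c=\rho$ and therefore
\begin{align}\label{eq:rho}
 \rho(\fu^-)=0.
\end{align}
From now on, $\fu$ acts on $\fH$ through the identification
$\fH=\omega(P_\xi)$.  The first lemma is a form of the usual Galois descent
for mixed Tate motives (cf.\ \cite[2.16]{DG}).

\begin{lem}\label{lem:descent}
Let $w\in\QQ+x\fH$ be even and homogeneous of length $k$.  If $\fu^-w=0$, then
$I(w)\in\cZ_k$.
\end{lem}

\begin{proof}
Let $\fn\subset\fu$ be the ideal generated by $\fu^-$.  By \eqref{eq:rho},
$\rho$ induces a map $\fu/\fn\to\fu_\ZZ$.  The abelianization of $\fu/\fn$ is
the space of $c$-coinvariants of $\fu^{\mathrm{ab}}$, so by (A) this map is
bijective on abelianizations.  Homogeneous lifts of free generators of
$\fu_\ZZ$ therefore generate $\fu/\fn$.  They define a surjective section of
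the map, and hence $\fu/\fn\cong\fu_\ZZ$.

Let $V\subset\fH$ be the graded space of all elements of length at most $k$
which are annihilated by $\fu^-$.  It is stable under $\fu^+$, because
$[\fu^-,\fu^+]\subset\fu^-$.  So $V$ is a $\fu$-submodule on which $\fu$ acts
through $\fu/\fn\cong\fu_\ZZ$.  By (A), we have $V=\omega(N)$ for a motive
$N\in\MT(\ZZ)$ whose base change is a subobject of $P_\xi$.  Restricting
$\gamma$ to the Betti realization of $N$ and applying (C) to $w\in V$, we get
$I(w)\in\cZ_k+2\pi i\,\cZ_{k-1}$.  Since $w$ is even, $I(w)$ is real and thus
lies in $\cZ_k$.
\end{proof}

The second lemma uses each of the three morphisms in \eqref{eq:morphisms}
once.

\begin{lem}\label{lem:action}
Let $\delta\in\fu^-$.
\begin{enumerate}
\item[\rm (i)] $\delta$ is a derivation of $(\fH,\sh)$, and
$\delta(x)=\delta(y)=0$.
\item[\rm (ii)] If $a\in\{x,y\}$ and $w\in\fH$ are such that $aw$ is even, then
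$\delta(aw)=a\,\delta(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first morphism shows that $\delta$ is a derivation.  It annihilates $x$
and $y$, since it lowers the length by at least $2$.  This proves (i).

By \eqref{eq:rho}, $\delta$ acts by zero on $\omega(P_1)$.  The second
morphism therefore gives $\Delta\delta=(\id\otimes\delta)\Delta$.  Let
$\varepsilon\colon\fH\to\QQ$ be the constant term.  Applying
$\id\otimes\varepsilon$, we get $\delta=(\id\otimes\varepsilon\delta)\Delta$.
Since $\Delta(aw)=(a\otimes1)\Delta(w)+1\otimes aw$, it follows that
\begin{align}\label{eq:recursion}
 \delta(aw)=a\,\delta(w)+\varepsilon(\delta(aw)).
\end{align}
On $\omega(\overline{P_\xi})=\fH$, the element $\delta$ acts as
$c(\delta)=-\delta$.  So the third morphism gives $\delta\tau=-\tau\delta$.  If
$aw$ is even, then $\delta(aw)$ is odd and hence has no constant term.  Now
(ii) follows from \eqref{eq:recursion}.
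\end{proof}

\begin{prop}\label{prop:membership}
If $p_1,\dots,p_r\geq1$ are odd and $q_1,\dots,q_r\geq0$, then
$J(\mathbf p;\mathbf q)\in\cZ_k$, where $k=\sum_j(p_j+q_j+1)$.
\end{prop}

\begin{proof}
Let $\delta\in\fu^-$.  Since $w_j$ is even, Lemma~\ref{lem:action} applied to
\eqref{eq:words} gives
\begin{align*}
 \delta(w_j)=x\bigl(x^{\sh p_j}\sh y^{\sh q_j}\sh\delta(w_{j+1})\bigr).
\end{align*}
As $\delta(w_{r+1})=\delta(1)=0$, we obtain $\delta(w_1)=0$.  The claim
follows from Lemmas~\ref{lem:words} and~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For (i), take $p_j=k_j-2$ and $q_j=1$ in Proposition~\ref{prop:membership}.
By (i) and $\pi^2=6\zeta(2)$, the linear map in (ii) has its image in $\cZ$.
By definition, $\SLs(k_1,\dots,k_r)$ is the iterated integral over
$(0,\pi/3)$ of the absolutely integrable forms
$\eta_{k_1},\dots,\eta_{k_r}$, where
$\eta_k=(\theta-\pi/3)^{k-2}A(\theta)\,d\theta$.  Iterated integrals multiply
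by the shuffle product, so the map is an algebra homomorphism.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item[\rm (i)] The fact, quoted in (B), that $P_\xi$ is unramified can also be
seen from \eqref{eq:recursion}.  By \cite[1.4 and 1.6]{DG}, it means that
every element $\delta$ of degree one in the Lie algebra of $\MT(\QQ(\xi))$
acts by zero on $\omega(P_\xi)$.  Such a $\delta$ annihilates $\omega(P_1)$, so
it satisfies \eqref{eq:recursion} and is determined by $\delta(x)$ and
$\delta(y)$.  These vanish, because the Kummer motives of the roots of unity
$\xi$ and $\xi-1=\xi^2$ split.
\item[\rm (ii)] Not every even word is annihilated by $\fu^-$.  For
$\delta\in\fu^-$, Lemma~\ref{lem:action} gives
\begin{align*}
 \delta(xxy)=x\,\delta(xy)=-\delta(xyx),
\end{align*}
and these terms cancel in the element $xxy+xyx$ which represents $-\SLs(3)$.
They correspond to the last summand of
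$I(xxy)=\SLs(3)+\frac\pi3\SLs(2)$, where $-\SLs(2)$ is the Clausen value
$\sum_{n\geq1}\sin(n\pi/3)/n^2$.
\end{enumerate}
\end{rem}

\section{Iterated cotangent integrals}\label{sec:cotangent}

For a word $w=a_1\cdots a_n$ with $a_1=x$, Bachmann
\cite[Section~4]{Bachmann} considers the iterated cotangent integral
\begin{align*}
 C(w)=\int_{0<t_1<\cdots<t_n<\pi/6}\,\prod_{j=1}^n g_{a_j}(t_j)\,dt_j,
 \qquad g_x(t)=1,\quad g_y(t)=\cot t,
\end{align*}
and extends it linearly.  The span of the nonempty words is a Zinbiel algebra
for the half-shuffle product $(au)\prec v=a(u\sh v)$, where $a$ is a letter.
He restates the main theorem as saying that $C$ maps the Zinbiel subalgebra
generated by $xx$ and $xx\prec y=xxy+xyx$ into $\cZ$
\cite[Theorem~4.3]{Bachmann}.  Our two lemmas apply equally well to the larger
Zinbiel subalgebra $\fE$ generated by $xx$ and $y$.

\begin{thm}
If $w\in\fE\cap x\fH$ is homogeneous of length $k$, then $C(w)\in\cZ_k$.
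\end{thm}

\begin{proof}
All elements of $\fE$ are even.  Let $\delta\in\fu^-$.  By
Lemma~\ref{lem:action}, $\delta$ annihilates $xx$ and $y$.  Suppose that it
annihilates $u=xu_1+yu_2$ and $v$, both in $\fE$.  Then
$0=\delta(u)=x\,\delta(u_1)+y\,\delta(u_2)$, so $\delta(u_1)=\delta(u_2)=0$.  By
the same lemma, $\delta$ annihilates $u\prec v=x(u_1\sh v)+y(u_2\sh v)$.
Hence $\fu^-\fE=0$.

Since $\fE\cap x\fH$ is graded by the number of letters $x$, we may assume
that each word of $w$ has exactly $2d$ of them.  Substituting $\theta=2t$ in
\eqref{eq:pullback} gives $I(w)=(-4)^dC(w)$, and Lemma~\ref{lem:descent}
finishes the proof.
\end{proof}

\end{document}
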